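\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\QH}{\mathit{QH}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\bull}{{\scriptscriptstyle\bullet}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title{The quantum Pieri formula by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof, starting from the definitions, of
Bertram's quantum Pieri formula for a Grassmannian \cite{bertram}.  We
find all the rational curves which the formula counts, using row
operations on polynomials.  The quantum Giambelli formula then follows
by expanding a determinant.

Bertram obtained both formulas from the geometry of quot schemes.
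Buch \cite{buch} gave an elementary proof by passing from a curve of
degree $d$ in $\Gr(l,\C^n)$ to its linear span.  He bounds the span by
splitting a vector bundle on $\P^1$, excludes $d\geq 2$ by a general
position argument in $\Gr(l+d,\C^n)$, and settles $d=0$ and $d=1$ with
the classical Pieri formulas for $\Gr(l,\C^n)$ and $\Gr(l+1,\C^n)$.
Other reductions to classical Schubert calculus go through flag
varieties \cite{bkt, leung.li}, or through the cyclic symmetry of
Gromov-Witten invariants \cite{agnihotri.woodward, belkale}, as is done
for quantum $K$-theory in \cite{llsy}.

Our proof makes no such reduction.  It needs no auxiliary variety, no
splitting or transversality theorem, and no classical Pieri or
Giambelli formula.  Curves of all degrees are handled by one count, and
the classical formulas come out as the case $q=0$.  Associativity of
the quantum product is assumed only for the Giambelli formula, where it
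is needed to make sense of the determinant.

The idea is to record a curve by $l$ polynomials in a single variable,
whose exponents are read modulo $n$ to give the coordinates of $\C^n$.
Consider a curve which contributes to a product with the special class
$\sigma_p$.  If its polynomials are chosen as short as possible, then
two of the three Schubert conditions confine their exponents to $l$
intervals of total size at most $l+p$.  The third condition requires
these intervals to cover at least $l+p$ residues modulo $n$.  So the
intervals are disjoint modulo $n$, and this disjointness is the quantum
Pieri rule.

For constant curves this is Hodge's proof of the classical Pieri
formula \cite{hodge}; see also \cite[\S1.5]{griffiths.harris}.  The
normal form in Lemma~\ref{lemma:reduced} is known in systems theory and
coding theory as a shortest or minimal-span basis \cite{forney:minimal,
mceliece.lin, forney:shortest}, and we include the short proof.
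Polynomial matrices whose rows are supported on intervals were used to
parametrize families of curves, mainly in connection with powers of
$\sigma_1$, by Ravi, Rosenthal, and Wang \cite{rrw}, Huber and
Verschelde \cite{huber.verschelde}, and Sottile and Sturmfels
\cite{sottile.sturmfels}.  A cyclic statement of the Pieri rule was
deduced from Bertram's theorem by Postnikov \cite{postnikov}.  Our
contribution is to show that shortest bases make Hodge's argument work
in every degree.

\section{Preliminaries}

Fix positive integers $l$ and $k$, and put $n=l+k$.  Let
$E\subset\C[z]$ be the space of polynomials of degree less than $n$,
and let $X=\Gr(l,E)$ be the variety of its $l$-dimensional subspaces.
A \emph{partition} will always be a sequence of integers $\lambda$ with
$k\geq\lambda_1\geq\dots\geq\lambda_l\geq0$.  We write $|\lambda|$ for
the sum of its parts, $\ell(\lambda)$ for the number of non-zero parts,
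and $\lambda^\vee=(k-\lambda_l,\dots,k-\lambda_1)$.  The notation
$\lambda\subset\mu$ means that $\lambda_i\leq\mu_i$ for all $i$.  The
Schubert varieties of a complete flag $F_\bull$ in $E$ are
\[
  \Omega_\lambda(F_\bull)=\{V\in X\mid
  \dim(V\cap F_{k+i-\lambda_i})\geq i \text{ for } 1\leq i\leq l\}\,.
\]

Degrees of regular maps $f:\P^1\to X$ are measured in the Pl\"ucker
embedding.  When $|\lambda|+|\mu|+|\nu|=lk+nd$, the Gromov-Witten
invariant $\langle\Omega_\lambda,\Omega_\mu,\Omega_\nu\rangle_d$ is the
number of maps $f$ of degree $d$ with
\[
  f(0)\in\Omega_\lambda(F_\bull)\,,\qquad
  f(1)\in\Omega_\mu(H_\bull)\,,\qquad
  f(\infty)\in\Omega_\nu(G_\bull)\,,
\]
where the three flags are general \cite{bertram, buch}.  Here the
automorphisms of $\P^1$ have been used to put the three marked points
at $0$, $1$, and $\infty$.  The small quantum cohomology ring $\QH^*X$
is the free $\Z[q]$-module on the classes $\sigma_\lambda$, with the
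commutative product
\[
  \sigma_\mu\cdot\sigma_\lambda=\sum_{|\nu|+nd=|\lambda|+|\mu|}
  \langle\Omega_\lambda,\Omega_\mu,\Omega_{\nu^\vee}\rangle_d\;
  q^d\,\sigma_\nu\,.
\]
This product is associative \cite{ruan.tian, kontsevich.manin}, a fact
which we do not use before Section~\ref{sec:giambelli}.

Two general flags are opposite, so after acting by $\GL(E)$ we may take
\[
  F_j=\Span(z^{n-j},\dots,z^{n-1})\,,\qquad
  G_j=\Span(1,\dots,z^{j-1})\,,
\]
and leave $H_\bull$ general.  The \emph{support} of a non-zero
polynomial $v$ is the set of exponents which occur in it.  The smallest
of these is its \emph{order} $\ord v$, and its \emph{width} is
$\deg v-\ord v$.

The sets $I(\lambda)=\{\lambda_i+l-i\mid 1\leq i\leq l\}$ run once
through the $l$-element subsets of $\{0,\dots,n-1\}$, and the elements
of $I(\lambda)$ add up to $|\lambda|+\binom l2$.  If $V\in X$ has a
basis whose orders form the set $I(\alpha)$, then $\dim(V\cap F_j)$ is
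the number of these orders which are at least $n-j$.  Hence
\begin{equation}\label{eqn:orders}
  V\in\Omega_\lambda(F_\bull)\iff\lambda\subset\alpha\,.
\end{equation}
In the same way, if $V$ has a basis whose degrees form the set
$I(\beta)$, then
\begin{equation}\label{eqn:degrees}
  V\in\Omega_{\nu^\vee}(G_\bull)\iff\beta\subset\nu\,.
\end{equation}

\section{Reduced bases of a curve}

For $v\in\C[z]$ and $c\in\C$, let $v[c]\in E$ be the remainder of $v$
modulo $z^n-c$.  Thus if $v=\sum z^{nj}u_j$ with $u_j\in E$, then
$v[c]=\sum c^ju_j$, and every polynomial map $\C\to E$ has this form.
We call $v_1,\dots,v_l\in\C[z]$ a \emph{reduced basis} of a map
$f:\P^1\to X$ if
\begin{enumerate}
\item[(a)] the orders of the $v_i$ are distinct modulo $n$, and so are
  their degrees;
\item[(b)] $v_1[c],\dots,v_l[c]$ is a basis of $f(c)$ for every
  $c\in\C$.
\end{enumerate}

\begin{lemma}\label{lemma:reduced}
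  Every regular map $f:\P^1\to X$ has a reduced basis.
\end{lemma}

\begin{proof}
  Call $v_1,\dots,v_l$ a \emph{frame} if (b) holds for all but finitely
  many $c$.  One obtains a frame by writing $f$ in an affine chart of
  $X$ and clearing denominators.  A frame remains a frame if some $v_j$
  is multiplied by a polynomial $z^n-c$, divided by a factor of this
  form, or replaced by a linear combination $\sum\gamma_iv_i$ with
  $\gamma_i\in\C$ and $\gamma_j\neq0$.  Choose a frame of minimal total
  width.

  If (a) fails, then after multiplying by powers of $z^n$, which does
  not change widths, two members have the same order or the same degree.
  Use the narrower one (either one, in case of a tie) to cancel this
  extreme term of the other.  This lowers the total width, a
  contradiction.

  Now divide by powers of $z^n$ to make all orders less than $n$.
  Suppose there is a non-trivial relation $\sum\gamma_iv_i[c]=0$ for
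  some $c\in\C$.  Let $v_j$ be a widest member with $\gamma_j\neq0$,
  and let $e$ be its width.  Then $\sum\gamma_iv_i$ has degree less
  than $n+e$ and is divisible by $z^n-c$.  The quotient has degree less
  than $e$ and can replace $v_j$, again a contradiction.  So the
  vectors $v_i[c]$ are independent for every $c$, and by continuity
  they span $f(c)$.
\end{proof}

\begin{lemma}\label{lemma:ends}
  Let $v_1,\dots,v_l$ be a reduced basis of $f$, and write
  $\deg v_i=nd_i+r_i$ with $0\leq r_i<n$.  Then $f(0)$ has a basis with
  orders $\ord v_1,\dots,\ord v_l$, the space $f(\infty)$ has a basis
  with degrees $r_1,\dots,r_l$, and $\deg f=\sum d_i$.
\end{lemma}

\begin{proof}
  The vector $v_i[0]$ is a non-zero truncation of $v_i$, so it has the
  same order.  As a polynomial in $c$, the vector $v_i[c]$ has leading
  term $c^{d_i}u_i$, where $u_i\in E$ has degree $r_i$.  The $u_i$ are
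  independent by (a).  Therefore the Pl\"ucker vector
  $v_1[c]\wedge\dots\wedge v_l[c]$ has leading term
  $c^{\sum d_i}\,u_1\wedge\dots\wedge u_l$, and it has no zeros by (b).
  This gives the last two assertions.
\end{proof}

In particular, there are partitions $\alpha$ and $\beta$ with
$I(\alpha)=\{\ord v_i\}$ and $I(\beta)=\{r_i\}$, and the total width of
the reduced basis is
\begin{equation}\label{eqn:width}
  \sum_{i=1}^l(\deg v_i-\ord v_i)=n\deg f+|\beta|-|\alpha|\,.
\end{equation}

\section{The quantum Pieri formula}

We write $\sigma_p$ for the class of the partition $(p,0,\dots,0)$.

\begin{thm}[Bertram]\label{thm:pieri}
  For every partition $\lambda$ and every $0\leq p\leq k$,
  \[
    \sigma_p\cdot\sigma_\lambda=\sum_\mu\sigma_\mu+q\sum_\nu\sigma_\nu\,.
  \]
  Here $\mu$ and $\nu$ run through the partitions satisfying
  \begin{align*}
    &k\geq\mu_1\geq\lambda_1\geq\mu_2\geq\dots\geq\mu_l\geq\lambda_l\,,
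    &|\mu|&=|\lambda|+p\,,\\
    &\lambda_1-1\geq\nu_1\geq\lambda_2-1\geq\dots\geq\lambda_l-1
      \geq\nu_l\geq0\,,
    &|\nu|&=|\lambda|+p-n\,.
  \end{align*}
\end{thm}

\begin{proof}
  The variety $\Omega_p(H_\bull)$ consists of the $V\in X$ which meet
  $L=H_{k+1-p}$ non-trivially.  The subspace $L$ is general of
  codimension $l+p-1$, so it meets each coordinate subspace of
  dimension $l+p-1$ in zero and each one of dimension $l+p$ in a line.
  That is, every non-zero $w\in L$ has at least $l+p$ terms, and every
  $(l+p)$-element subset of $\{0,\dots,n-1\}$ is the support of some
  $w\in L$, which is unique up to a scalar.

  By definition $\sigma_p\cdot\sigma_\lambda$ is the sum of
  $q^{\deg f}\sigma_\nu$ over all pairs $(f,\nu)$ such that
  $|\nu|+n\deg f=|\lambda|+p$ and
  \[
    f(0)\in\Omega_\lambda(F_\bull)\,,\qquad f(1)\cap L\neq0\,,\qquad
    f(\infty)\in\Omega_{\nu^\vee}(G_\bull)\,.
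  \]
  Call these pairs \emph{solutions}.  Put $a_i=\lambda_i+l-i$ for
  $1\leq i\leq l$, and $a_0=a_l+n$.

  Given a solution, choose a non-zero $w\in f(1)\cap L$ and a reduced
  basis $v_1,\dots,v_l$ of $f$, numbered so that the orders decrease.
  Let $b_i=\deg v_i$, and let $J_i$ be the interval of integers from
  $\ord v_i$ to $b_i$.  By Lemma~\ref{lemma:ends}, \eqref{eqn:orders},
  and \eqref{eqn:degrees}, the partitions in \eqref{eqn:width} satisfy
  $\lambda\subset\alpha$ and $\beta\subset\nu$.  Therefore
  \[
    \sum\#J_i=l+n\deg f+|\beta|-|\alpha|
    \leq l+n\deg f+|\nu|-|\lambda|=l+p\,.
  \]
  On the other hand, $w$ is a linear combination of the $v_i[1]$, so
  each of its exponents is the residue modulo $n$ of an element of some
  $J_i$.  Since $w$ has at least $l+p$ terms, the inequality is an
  equality, and reduction modulo $n$ is a bijection from the disjoint
  union of the $J_i$ to the support of $w$.  The equality gives
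  $\alpha=\lambda$ and $\beta=\nu$, so $J_i$ begins at $a_i$.  As no
  residue is repeated, $J_i$ ends before $a_{i-1}$.  Thus
  \begin{equation}\label{eqn:intervals}
    a_i\leq b_i<a_{i-1}\quad(1\leq i\leq l)\,,\qquad
    \sum(b_i-a_i)=p\,.
  \end{equation}
  The bijection also shows that each $v_i$ is a scalar multiple of
  \begin{equation}\label{eqn:curve}
    \sum_{m=a_i}^{b_i}w_m\,z^m\,,
  \end{equation}
  where $w_m$ denotes the coefficient of $z^{m\bmod n}$ in $w$.  Since
  $w$ is determined up to a scalar by its support, the solution is
  determined by the sequence $b=(b_1,\dots,b_l)$.

  Conversely, let $b$ satisfy \eqref{eqn:intervals}.  The intervals
  $[a_i,b_i]$ are disjoint and lie in $[a_l,a_l+n-1]$, so their
  elements have $l+p$ distinct residues.  Take $w\in L$ with these
  residues as its support, and define $v_i$ by \eqref{eqn:curve}.  Then
  $v_i$ has order $a_i<n$ and degree $b_i$, and for every $c\in\C$ the
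  vectors $v_i[c]$ are non-zero with disjoint supports.  So the $v_i$
  form a reduced basis of a map $f:\P^1\to X$, and $f(1)$ contains
  $\sum v_i[1]=w$.  Define $\nu$ by $I(\nu)=\{b_i\bmod n\}$.  Then
  $(f,\nu)$ is a solution by Lemma~\ref{lemma:ends} and
  \eqref{eqn:orders}--\eqref{eqn:width}.

  It remains to rewrite \eqref{eqn:intervals} in terms of partitions.
  Note that $b_i<a_1<n$ for $i\geq2$.  If also $b_1<n$, then
  $\deg f=0$ and the solution contributes $\sigma_\mu$, where
  $\mu_i=b_i-l+i$.  The conditions \eqref{eqn:intervals} and $b_1<n$
  are exactly the stated conditions on $\mu$.  If $b_1\geq n$, then
  $\deg f=1$ and the residues are $b_2>\dots>b_l>b_1-n$.  The solution
  contributes $q\,\sigma_\nu$, where $\nu_i=b_{i+1}-l+i$ for $i<l$ and
  $\nu_l=b_1-n$.  The conditions \eqref{eqn:intervals} and $b_1\geq n$
  are exactly the stated conditions on $\nu$.  Hence each term in the
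  theorem comes from exactly one solution, and there are no other
  solutions.
\end{proof}

For example, let $l=2$, $n=5$, $\lambda=(3,1)$, and $p=2$.  Then
$(a_0,a_1,a_2)=(6,4,1)$, and $b$ is $(4,3)$ or $(5,2)$.  This gives
$\sigma_2\cdot\sigma_{(3,1)}=\sigma_{(3,3)}+q\,\sigma_1$.  The second
term counts the line $f(c)=\Span(w_4z^4+c\,w_0,\;w_1z+w_2z^2)$, where
$w$ is a non-zero element of $L$ without a $z^3$ term.

\section{The quantum Giambelli formula}\label{sec:giambelli}

Put $\sigma_i=0$ unless $0\leq i\leq k$, and note that $\sigma_0=1$ by
Theorem~\ref{thm:pieri}.  Buch observed that the Giambelli formula
involves only products $\sigma_p\cdot\sigma_\lambda$ with
$\ell(\lambda)<l$, and that these have no $q$-terms \cite{buch}.  For
this reason the usual telescoping argument
\cite[\S1.5]{griffiths.harris} can be carried out directly in $\QH^*X$.
We include it so that the classical formula need not be assumed.

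\begin{thm}[Bertram]\label{thm:giambelli}
  For every partition $\lambda$, the identity
  $\sigma_\lambda=\det(\sigma_{\lambda_i+j-i})_{1\leq i,j\leq l}$ holds
  in $\QH^*X$.
\end{thm}

\begin{proof}
  The determinant equals its upper left $m\times m$ minor for any $m$
  between $\ell(\lambda)$ and $l$.  We use induction on
  $m=\ell(\lambda)$, the case $m=0$ being clear.  Expanding the minor
  along its last column and applying the induction hypothesis, we get
  \begin{equation}\label{eqn:laplace}
    \sum_{j=1}^m(-1)^{m-j}\,
    \sigma_{\lambda_j+m-j}\cdot\sigma_{\lambda^{(j)}}\,,
  \end{equation}
  where $\lambda^{(j)}=(\lambda_1,\dots,\lambda_{j-1},
  \lambda_{j+1}-1,\dots,\lambda_m-1)$.  Set $\lambda_0=k$ and
  $\lambda_{m+1}=0$.  For $1\leq j\leq m+1$, let $T_j$ be the sum of
  $\sigma_\mu$ over the partitions $\mu$ with $|\mu|=|\lambda|$ and
  $\ell(\mu)\leq m$ such that
  \[
    \lambda_i\leq\mu_i\leq\lambda_{i-1}\ \text{ for } i<j\,,\qquad
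    \lambda_{i+1}-1\leq\mu_i<\lambda_i\ \text{ for } j\leq i\leq m\,.
  \]
  Since $\ell(\lambda^{(j)})<l$, Theorem~\ref{thm:pieri} expresses
  $\sigma_{\lambda_j+m-j}\cdot\sigma_{\lambda^{(j)}}$ as the same sum,
  except that the condition on $\mu_j$ is
  $\lambda_{j+1}-1\leq\mu_j\leq\lambda_{j-1}$.  This remains true if
  $\lambda_j+m-j>k$: the inequalities force
  $|\mu|-|\lambda^{(j)}|\leq k$, so the sum is then empty.  Separating
  the cases $\mu_j<\lambda_j$ and $\mu_j\geq\lambda_j$ shows that the
  product is $T_j+T_{j+1}$.  Hence \eqref{eqn:laplace} telescopes to
  $T_{m+1}+(-1)^{m-1}T_1$.  Finally, the condition $|\mu|=|\lambda|$
  gives $T_1=0$ and $T_{m+1}=\sigma_\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{agnihotri.woodward}
S.~Agnihotri and C.~Woodward, \emph{Eigenvalues of products of unitary
matrices and quantum Schubert calculus}, Math. Res. Lett. \textbf{5}
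(1998), 817--836.

\bibitem{belkale}
P.~Belkale, \emph{Transformation formulas in quantum cohomology},
Compos. Math. \textbf{140} (2004), 778--792.

\bibitem{bertram}
A.~Bertram, \emph{Quantum Schubert calculus}, Adv. Math. \textbf{128}
(1997), 289--305.

\bibitem{buch}
A.~S. Buch, \emph{Quantum cohomology of Grassmannians}, Compositio
Math. \textbf{137} (2003), 227--235; arXiv:math/0106268.

\bibitem{bkt}
A.~S. Buch, A.~Kresch, and H.~Tamvakis, \emph{Gromov-Witten invariants
on Grassmannians}, J. Amer. Math. Soc. \textbf{16} (2003), 901--915.

\bibitem{forney:minimal}
G.~D. Forney, Jr., \emph{Minimal bases of rational vector spaces, with
applications to multivariable linear systems}, SIAM J. Control
\textbf{13} (1975), 493--520.

\bibitem{forney:shortest}
G.~D. Forney, Jr., \emph{Minimal realizations of linear systems: the
``shortest basis'' approach}, arXiv:0910.4336.

\bibitem{griffiths.harris}
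P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry},
Wiley, New York, 1978.

\bibitem{hodge}
W.~V.~D. Hodge, \emph{The intersection formulae for a Grassmannian
variety}, J. London Math. Soc. \textbf{17} (1942), 48--64.

\bibitem{huber.verschelde}
B.~Huber and J.~Verschelde, \emph{Pieri homotopies for problems in
enumerative geometry applied to pole placement in linear systems
control}, SIAM J. Control Optim. \textbf{38} (2000), 1265--1287.

\bibitem{kontsevich.manin}
M.~Kontsevich and Yu.~Manin, \emph{Gromov-Witten classes, quantum
cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164}
(1994), 525--562.

\bibitem{leung.li}
N.~C. Leung and C.~Li, \emph{Quantum Pieri rules for tautological
subbundles}, arXiv:1308.4298.

\bibitem{llsy}
C.~Li, Z.~Liu, J.~Song, and M.~Yang, \emph{On Seidel representation in
quantum $K$-theory of Grassmannians}, arXiv:2211.16902.

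\bibitem{mceliece.lin}
R.~J. McEliece and W.~Lin, \emph{The trellis complexity of
convolutional codes}, IEEE Trans. Inform. Theory \textbf{42} (1996),
1855--1864.

\bibitem{postnikov}
A.~Postnikov, \emph{Affine approach to quantum Schubert calculus}, Duke
Math. J. \textbf{128} (2005), 473--509.

\bibitem{rrw}
M.~S. Ravi, J.~Rosenthal, and X.~Wang, \emph{Degree of the generalized
Pl\"ucker embedding of a Quot scheme and quantum cohomology}, Math.
Ann. \textbf{311} (1998), 11--26.

\bibitem{ruan.tian}
Y.~Ruan and G.~Tian, \emph{A mathematical theory of quantum
cohomology}, J. Differential Geom. \textbf{42} (1995), 259--367.

\bibitem{sottile.sturmfels}
F.~Sottile and B.~Sturmfels, \emph{A sagbi basis for the quantum
Grassmannian}, J. Pure Appl. Algebra \textbf{158} (2001), 347--366.

\end{thebibliography}

\end{document}
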